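\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb C}
\def\D{\mathcal D}
\def\T{\mathcal T}
\def\la{\langle}
\def\ra{\rangle}
\def\ot{\otimes}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Jordan maps on semiprime rings and Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Jordan map is a bijection between rings which preserves the Jordan
product but is not assumed to be additive. The known additivity
theorems for such maps depend on idempotents. We prove that every
Jordan map on a 2-torsion free semiprime ring is additive modulo the
largest ideal without nonzero nilpotents. In particular, it is
additive if the ring is prime and not a domain. For unital Banach
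algebras we can treat domains as well. Jordan maps between
noncommutative prime ones are additive up to a central factor, and
Jordan maps between simple ones other than $\C$ are additive.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

How much of the addition of a ring can be recovered from its
multiplication? The question goes back to Rickart \cite{Rickart} and
R.~E.~Johnson \cite{REJohnson}. The best known answer is Martindale's
\cite{Martindale}: on a prime ring with a nontrivial idempotent, every
multiplicative bijection onto another ring is additive.

For the Jordan product, the basic operation of the algebraic approach
to quantum mechanics, the same question leads to the equation
\begin{equation}\label{E:one}
\phi(ab+ba)=\phi(a)\phi(b)+\phi(b)\phi(a)
\end{equation}
and, when one can divide by 2, to its normalized form
\begin{equation}\label{E:two}
\phi(a\circ b)=\phi(a)\circ\phi(b),
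\qquad\text{where } a\circ b=\tfrac12(ab+ba).
\end{equation}
A bijective solution of either equation is called a \emph{Jordan map},
and an additive Jordan map is a \emph{Jordan ring isomorphism}. On
complex algebras we always work with \eqref{E:two}. Nothing is lost,
since $\phi$ solves \eqref{E:one} exactly when $a\mapsto2\phi(a/2)$
solves \eqref{E:two}.

Hakeda and Sait\^o \cite{HakSai} asked when the adjoint preserving
Jordan maps on a unital $C^*$-algebra are additive. They obtained
additivity in the presence of a system of $n\times n$ matrix units,
$n\ge2$, and Hakeda \cite{Hakeda} studied $AW^*$-algebras. Moln\'ar
\cite{Molnar} determined the bijective solutions of \eqref{E:two} on
standard operator algebras and conjectured the same description for
\eqref{E:one}. Lu confirmed this in \cite{Lu1} and passed to prime
algebras with a nontrivial idempotent in \cite{Lu2}. Ji \cite{Ji}
treated Jordan algebras with a suitable idempotent. Recently Gogi\'c,
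Kazalicki and Toma\v sevi\'c \cite{GKT2} removed the assumption of
bijectivity for full matrix algebras over fields of characteristic
not 2.

These results, and all the additivity theorems for Jordan maps known
to us, start from idempotents or from a matrix decomposition. Our
purpose is to find out what is true without them. It turns out that
idempotents can be replaced by arbitrary zero divisors, and that in
Banach algebras even zero divisors are unnecessary once a central
factor is allowed.

Rings are associative and need not have a unit. Ideals are two-sided.
A ring is \emph{reduced} if it has no nonzero nilpotent elements.
Every semiprime ring $R$ has a largest reduced ideal (see Section~2),
which we denote by $R_0$. Banach algebras are complex, and a
\emph{character} is a nonzero multiplicative linear functional.

The first result is purely algebraic.

\begin{theorem}\label{T:ring}
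Let $R$ be a $2$-torsion free semiprime ring and let $\phi$ be a Jordan
map from $R$ onto an arbitrary ring. Then
\[
\phi^{-1}(\phi(x)+\phi(y))-x-y\in R_0\qquad(x,y\in R).
\]
In particular, $\phi$ is additive in each of the following cases:
\begin{itemize}
\item[(i)] every nonzero ideal of $R$ contains a nonzero nilpotent
element;
\item[(ii)] $R$ is prime and is not a domain.
\end{itemize}
\end{theorem}

Case (ii) contains the additivity theorems for standard operator
algebras and prime algebras quoted above. It also applies to rings
such as $\C\la s,t\ra/(s^2)$ or $M_2(t\C[t])$, which have no nontrivial
idempotent. Case (i) gives a complete answer to the question of Hakeda
and Sait\^o, with or without a unit.

\begin{corollary}\label{C:cstar}
For a $C^*$-algebra $A$ the following are equivalent:
\begin{itemize}
\item[(i)] every Jordan map from $A$ onto a complex algebra is
additive;
\item[(ii)] every adjoint preserving Jordan map of $A$ onto itself is
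additive;
\item[(iii)] $A$ has no nonzero commutative closed ideal.
\end{itemize}
\end{corollary}

Theorem~\ref{T:ring} gives no information about domains. For unital
Banach algebras the next theorem fills this gap. Recall that a prime
ring $A$ has an extended centroid $C$, which is a field, and a central
closure $AC$. If $A$ is a primitive Banach algebra, then $C=\C$ (see
\cite[Chapters 2 and 4]{BMM}).

\begin{theorem}\label{T:prime}
Let $A$ be a noncommutative prime unital Banach algebra with extended
centroid $C$, and let $\phi$ be a Jordan map from $A$ onto a Banach
algebra $B$. Then there is a function $\chi:A\to C\setminus\{0\}$ with
\begin{equation}\label{E:chi}
\chi(a\circ b)=\chi(a)\chi(b)\qquad\text{whenever } a\circ b\ne0,
\end{equation}
such that $A^\chi=\{\chi(a)a:a\in A\}$ is a Jordan subring of $AC$ and
\[
\phi(a)=\psi(\chi(a)a)\qquad(a\in A)
\]
for a Jordan ring isomorphism $\psi:A^\chi\to B$.

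If $A$ is primitive, then $\chi$ is complex valued, $A^\chi=A$, and
$\psi$ is a ring isomorphism or antiisomorphism of $A$ onto $B$. If $A$
is also infinite dimensional, then $\psi$ is a linear or
conjugate-linear homeomorphism.
\end{theorem}

So the single operation $\circ$ determines an infinite dimensional
primitive unital Banach algebra, together with its topology, up to
reversal of the product and conjugation of the scalars.

In the absence of characters the central factor is trivial near the
unit, and primeness is no longer needed. Call an element of a unital
Banach algebra \emph{full} if it lies in no proper ideal. The full
elements form an open set containing the invertible ones.

\begin{theorem}\label{T:semi}
Let $A$ be a semiprime unital Banach algebra without characters, and
let $\phi$ be a Jordan map from $A$ onto a Banach algebra $B$. Then
there is a unique Jordan ring isomorphism $\psi:A\to B$ which agrees
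with $\phi$ on the connected component of $1$ in the set of full
elements.

In particular, every Jordan map from a simple unital Banach algebra
other than $\C$ onto a Banach algebra is additive.
\end{theorem}

Some of our ideas have well known sources. Lemma~\ref{L:inter} is a
form of the Eckmann--Hilton argument \cite{EH}, and it replaces
Martindale's device of writing a sum as a product. Part of
Lemma~\ref{L:prime} follows the usual proof of the fundamental theorem
of projective geometry. Products of Jordan multiplication operators
are used for matrices in \cite{GKT1,GKT2}, where they exhaust all
linear maps. No such statement is available here, and we differentiate
these products instead.

We do not know whether Theorem~\ref{T:prime} holds without a unit, or
whether it has an analogue for noncommutative domains such as free
algebras and Weyl algebras. These questions remain open.

We close the section with an example. It shows that the factor $\chi$
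in Theorem~\ref{T:prime} really occurs, and hence that domains have to
be excluded in Theorem~\ref{T:ring}. Let $A$ be the $\ell^1$-algebra of
the free monoid on two letters. It is a domain, and it is primitive
\cite{McGregor}. For $a\ne0$ let $n(a)$ be the least length of a word
in the support of $a$. Let $s$ and $t$ be lexicographically first among
the shortest words of $a$ and $b$, with coefficients $\alpha$ and
$\beta$. Then the first of the words $st$, $ts$ occurs in $a\circ b$
with coefficient $\alpha\beta$ or $\alpha\beta/2$. Hence
$n(a\circ b)=n(a)+n(b)$, and
\[
\phi(0)=0,\qquad \phi(a)=2^{n(a)}a\quad(a\ne0)
\]
defines a Jordan map of $A$ onto itself. For a letter $s$ we have
$\phi(1+s)=1+s$, whereas $\phi(1)+\phi(s)=1+2s$.

\section{Proofs}

We write $[a,b]=ab-ba$ and $a\diamond b=ab+ba$. A Jordan map $\phi$ on
a ring $R$ gives a second abelian group operation on the set $R$,
\[
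x\oplus y=\phi^{-1}(\phi(x)+\phi(y)).
\]
Under either of \eqref{E:one} and \eqref{E:two} we have
\begin{equation}\label{E:distr}
a\diamond(x\oplus y)=(a\diamond x)\oplus(a\diamond y).
\end{equation}
(For \eqref{E:two}, note that $a\diamond x=(2a)\circ x$.) Taking $a=0$
shows that $0$ is the neutral element for $\oplus$. Put
\[
d(x,y)=(x\oplus y)-x-y
\]
and let $\D$ be the subgroup of $(R,+)$ generated by these elements. By
\eqref{E:distr},
\begin{equation}\label{E:defect}
a\diamond d(x,y)=d(a\diamond x,a\diamond y),
\end{equation}
so $\D$ is a Jordan ideal, that is, $R\diamond\D\subset\D$.

We recall a few facts on a semiprime ring $R$. If $sRsRs=0$, then
$s=0$. The left and right annihilators of an ideal $I$ coincide and
form an ideal $\Ann I$ with $I\cap\Ann I=0$. If $R$ is 2-torsion free,
then
\begin{equation}\label{E:ann}
\Ann I=\{x\in R: x\diamond I=0\}.
\end{equation}
Indeed, if $x\diamond I=0$ and $m,n\in I$, then $xmn=-mnx$ and also
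$xmn=-mxn=mnx$. Thus $xI^2=0$, and so $xI=0$.

Let $N$ be the ideal generated by the elements of square zero. Then
$\Ann N$ is reduced, because it meets $N$ trivially. If $J$ is a
reduced ideal and $u^2=0$, then the elements of $uJu$ have square zero,
so $uJu=0$ and $uJ=0$. Therefore the largest reduced ideal exists and
equals $R_0=\Ann N$.

Two lemmas prepare the proof of Theorem~\ref{T:ring}.

\begin{lemma}\label{L:inter}
If $p\diamond q'=0$ and $q\diamond p'=0$, then
$d(p\diamond p',q\diamond q')=0$.
\end{lemma}

\begin{proof}
We expand $(p+q)\diamond(p'\oplus q')$ in two ways. Expanding the
second factor first gives $(p\diamond p')\oplus(q\diamond q')$.
Expanding the first factor first gives $p\diamond p'+q\diamond q'$.
\end{proof}

\begin{lemma}\label{L:nil}
Let $R$ be $2$-torsion free, let $u^2=0$ and let $x\in\D$.
\begin{itemize}
\item[(i)] If $v^2=0$, then $v\diamond(uxu)=0$.
\item[(ii)] If $c\in R$ and $z=xuc+cux$, then $uzuau=uauzu$ for all
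$a\in R$.
\end{itemize}
\end{lemma}

\begin{proof}
Both assertions are additive in $x$, so we may take $x=d(x_1,x_2)$.

(i) Since $u\diamond(u\diamond y)=2uyu$, \eqref{E:defect} gives
$2uxu=d(p,q')$ with $p=2ux_1u$ and $q'=2ux_2u$. We have
$p\diamond q'=0$ and $v\diamond v=0$. Lemma~\ref{L:inter} with
$p'=q=v$ yields $v\diamond d(p,q')=0$.

(ii) Put $w=uau$ and $\delta(r)=urw-wru$. As $uw=wu=w^2=0$, we have
\[
[u,r]\diamond w=\delta(r)=[r,w]\diamond u,\qquad
[u,r]\diamond u=0=[r,w]\diamond w\qquad(r\in R).
\]
Lemma~\ref{L:inter} with $p=[u,r_1]$, $p'=w$, $q=[r_2,w]$, $q'=u$ now
shows that
\begin{equation}\label{E:delta}
d(\delta(r_1),\delta(r_2))=0\qquad(r_1,r_2\in R).
\end{equation}
Consider the map $g(y)=w\diamond([u,c]\diamond(u\diamond y))$. The
element $u\diamond y$ commutes with $u$, so
$[u,c]\diamond(u\diamond y)=[u,c\diamond(u\diamond y)]$. Since
$\delta(r)$ depends only on $uru$, we get
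\[
g(y)=\delta(c\diamond(u\diamond y))=\delta(yuc+cuy).
\]
By \eqref{E:defect} and \eqref{E:delta} we conclude that
$\delta(z)=g(x)=d(g(x_1),g(x_2))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ring}]
Let $I$ be an ideal of $R$ contained in $\D$, and let $u^2=0$. We first
show that $uIu=0$.

Take $x\in I$ and $c\in R$, and put $z=xuc+cux\in I$ and $t=uzu$. By
Lemma~\ref{L:nil}(ii),
\begin{equation}\label{E:central}
tau=uat\qquad(a\in R).
\end{equation}
For $a,b\in R$ define
\[
v=(atb-uzaub)uz.
\]
By \eqref{E:central} we have $uzv=(u(za)t-t(za)u)buz=0$, and hence
$v^2=0$. Lemma~\ref{L:nil}(i), applied to $z\in\D$, gives $vt+tv=0$.
Multiplying by $u$ on the left we obtain $uvt=0$, that is,
\[
uatbs=0,\qquad\text{where } s=uzuzu=tzu.
\]
Multiply this by $uzuz$ on the left and replace $b$ by $zub$. The
result is $sasbs=0$ for all $a,b$, so $s=0$. Then \eqref{E:central}
gives $tat=(tau)zu=uas=0$ for all $a$, so $t=0$.

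With $y=uxu$, the equation $t=0$ reads $ycu=-ucy$, and this holds for
every $c\in R$. Using it once and then twice, we find
\[
y(cue)u=-ucuey,\qquad (ycu)eu=-uc(yeu)=ucuey\qquad(c,e\in R).
\]
Thus $ucuey=0$. Multiplying by $ux$ on the left and replacing $e$ by
$xue$ gives $ycyey=0$, so $y=0$. This proves that $uIu=0$. By
semiprimeness $uI=0$, and as $u$ was arbitrary, $NI=0$.

By \cite[Theorem 1.1]{HersteinBook}, a nonzero Jordan ideal of a
2-torsion free semiprime ring contains a nonzero ideal. An ideal $I$
inside the Jordan ideal $\D\cap N$ satisfies $I^2\subset NI=0$, so it
is zero. Hence $\D\cap N=0$. It follows that $\D\diamond N=0$, and
\eqref{E:ann} gives $\D\subset\Ann N=R_0$.

In case (i) we have $R_0=0$. In case (ii) choose nonzero $a,b$ with
$ab=0$. The set $bRa$ is nonzero and consists of elements of square
zero. So $N\ne0$, and $R_0=0$ by primeness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:cstar}]
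The ideal $A_0$ is an annihilator, so it is closed. A $C^*$-algebra
without nonzero nilpotents is commutative \cite[2.12.21]{Dixmier}.
Hence (iii) implies $A_0=0$, and (i) follows from
Theorem~\ref{T:ring}. Obviously (i) implies (ii).

Suppose that $I=C_0(X)$ is a nonzero commutative closed ideal of $A$.
Each $a\in A$ acts on $I$ as multiplication by a bounded continuous
function $\hat a$. The map $a\mapsto\hat a$ is a $*$-homomorphism and
is the identity on $I$. For real valued $f\in I$ with $f>-1$ put
\[
\phi_f(a)=a+(|\hat a|^f-1)\hat a,
\]
the last term being $0$ where $\hat a$ vanishes. This term belongs to
$I$, because $(\zeta,s)\mapsto(|\zeta|^s-1)\zeta$ is continuous on
$\C\times(-1,\infty)$ and vanishes for $s=0$. Thus $\phi_f(a)$ is the
unique element $b\in a+I$ with $\hat b=|\hat a|^f\hat a$. From this
description we see that $\phi_f$ preserves adjoints, satisfies
\eqref{E:two}, and has the inverse $\phi_{-f/(1+f)}$. If $f\ne0$, then
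$\phi_f(2f)\ne2\phi_f(f)$, so (ii) fails.
\end{proof}

We turn to Banach algebras. From now on $A$ is a semiprime unital
Banach algebra and $\phi$ is a Jordan map from $A$ onto a Banach
algebra $B$. The element $e=\phi(1)$ is an idempotent with
$e\circ b=b$ for all $b\in B$, so it is a unit of $B$. Put
$L_ax=a\circ x$. These operators are additive for both $+$ and
$\oplus$, and
\begin{equation}\label{E:LL}
\phi L_a\phi^{-1}=L_{\phi(a)},\qquad 4[L_a,L_b]x=[[a,b],x].
\end{equation}
If $\|a-1\|<1$, then $L_a=\id+L_{a-1}$ is inverted by a Neumann series.

\begin{lemma}\label{L:ident}
We have $[[b,y],[b,1\oplus y]]=0$ for all $b,y\in A$.
\end{lemma}

\begin{proof}
Put $z=1\oplus y$. On $B$, the operator $L_{1+\phi(y)}$ commutes with
$L_{\phi(y)}$ and $L_{\phi(y)^2}$. Hence $L_z$ commutes with $L_y$ and
$L_{y^2}$. By \eqref{E:LL}, the elements $c=[y,z]$ and $[y^2,z]=2yc$
are central. Then $c^2=[yc,z]=0$, and $c=0$ by semiprimeness. So every
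$y\in A$ commutes with $1\oplus y$.

For small $t\in\C$ put $a=1+tb$ and $g_t=L_{a^2}^{-1}L_a^2$. This
operator is $\oplus$-additive and fixes $1$. Therefore
$g_tz=1\oplus g_ty$, and so $[g_ty,g_tz]=0$. Write $\ad_bx=[b,x]$.
From $L_a^2-L_{a^2}=-\frac14t^2\ad_b^2$ we get
\[
g_t=\id-\tfrac14t^2\ad_b^2+O(t^3).
\]
The coefficient of $t^2$ in $[g_ty,g_tz]=0$ gives
$[\ad_b^2y,z]+[y,\ad_b^2z]=0$. Subtracting this from the Leibniz
expansion of $\ad_b^2[y,z]=0$ leaves $2[\ad_by,\ad_bz]=0$.
\end{proof}

We say that $\oplus$ \emph{descends} to a quotient $A/P$ if the class
of $x\oplus y$ depends only on the classes of $x$ and $y$.

Let $D$ be a prime unital ring with extended centroid $C$ and central
closure $Q=DC$. Then $Q$ is a prime algebra with centre $C$, and the
centre of $D$ is $D\cap C$. We need the following theorem of
Martindale \cite{Martindale2} (see also \cite[Chapter 2]{BMM}): if
$a_i,b_i\in Q$ and $\sum a_ixb_i=0$ for all $x\in D$, then
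$\sum a_i\ot b_i=0$ in $Q\ot_CQ$.

\begin{lemma}\label{L:prime}
Let $P$ be an ideal of $A$ such that $D=A/P$ is prime and
noncommutative and $\oplus$ descends to $D$. Then there is a function
$\chi:D\to C\setminus\{0\}$ such that the map $Tx=\chi(x)x$ from $D$ to
$Q$ satisfies
\[
T1=1,\qquad T(x\oplus y)=Tx+Ty,\qquad T(x\circ y)=Tx\circ Ty.
\]
In particular, $\chi$ satisfies \eqref{E:chi}.
\end{lemma}

\begin{proof}
We use angle brackets for $C$-linear spans and write $Z=D\cap C$. A
finite dimensional prime algebra with centre $C$ is central simple, so
noncommutativity gives $\dim_CQ\ge4$.

First observe that $x\in Z$ if and only if $L_x$ commutes with every
$L_v$, $v\in D$. Indeed, by \eqref{E:LL} the latter condition makes
$[x,v]$ and $x[x,v]=[x,xv]$ central for all $v$, and this forces
$x\in Z$ because $C$ is a field. It follows that $Z$ is a
$\oplus$-subgroup. The $\oplus$-inverse of any $x$ is the product of
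$x$ with the $\oplus$-inverse of $1$, so it lies in $\la x\ra$.

\smallskip
\emph{Step 1. We have $\la1,1\oplus y\ra=\la1,y\ra$ for every $y\in D$.}

Put $z=1\oplus y$. Since $z\in Z$ exactly when $y\in Z$, it is enough
to prove that $z\in\la1,y\ra$ when $y\notin Z$. Suppose not. Fix
$c\in D$ and put $y'=[c,y]$, $z'=[c,z]$. Linearizing
Lemma~\ref{L:ident} gives $[[b,y],z']+[y',[b,z]]=0$, that is,
\[
y'bz+zby'-ybz'-z'by+b(yz'-zy')+(z'y-y'z)b=0\qquad(b\in D).
\]
By Martindale's theorem,
\[
y'\ot z+z\ot y'\in\la1,y\ra\ot Q+Q\ot\la1,y\ra .
\]
Pass to $Q/\la1,y\ra$ in both factors. The image of $z$ is nonzero and
the characteristic is $0$, so $y'\in\la1,y\ra$. Hence $[[c,y],y]=0$ for
all $c\in D$. Replacing $c$ by $cc'$ gives $[c,y][c',y]=0$, and
replacing $c'$ by $rc'$ then gives $[c,y]D[c',y]=0$. So $y\in Z$, a
contradiction.

\smallskip
\emph{Step 2. We have $x\oplus y\in\la x,y\ra$ for all $x,y\in D$.}

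Let $\Omega\subset D$ be the image of the set of those $a\in A$ for
which $L_a$ is bijective. It contains the image of a neighbourhood of
$1$, so it spans $Q$. If $w\in\Omega$, every $y\in D$ has the form
$w\circ y_0$. Applying $L_w$ to Step~1 for $y_0$, we get
\begin{equation}\label{E:line}
\la w,w\oplus y\ra=\la w,y\ra\qquad(w\in\Omega,\ y\in D).
\end{equation}

Let $w\in\Omega$ and $x\in D$, and lift them to $\tilde w,\tilde x\in A$
with $L_{\tilde w}$ bijective. For large $\mu\in\C$, the operators
$L_{\mu\phi(\tilde w)}$ and $L_{\mu\phi(\tilde w)+\phi(\tilde x)}$ are
bijective on $B$. Let $w'\in D$ be the class of
\[
\phi^{-1}(\mu\phi(\tilde w))=\phi^{-1}(\mu1)\circ\tilde w .
\]
The class of $\phi^{-1}(\mu1)$ lies in $Z$, by the criterion at the
beginning of the proof. Thus
\begin{equation}\label{E:bridge}
w'\in\Omega\cap\la w\ra,\qquad w'\oplus x\in\Omega.
\end{equation}
Three applications of \eqref{E:line} now give
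\[
x\oplus y\in\la w',w'\oplus x\oplus y\ra
\subset\la w',w'\oplus x,y\ra\subset\la w,x,y\ra .
\]
This holds for every $w\in\Omega$. Since $\dim_CQ\ge4$, two elements of
$\Omega$ are independent modulo $\la x,y\ra$, and the claim follows.

Consequently $D\cap V$ is a $\oplus$-subgroup for every subspace $V$ of
$Q$. In particular, for independent $x,y$ we have
$x\oplus y=\alpha x+\beta y$ with $\alpha,\beta\in C\setminus\{0\}$.

\smallskip
\emph{Step 3. Construction of $T$.}

For $v\notin Z$ let $T_0v$ be the unique nonzero multiple of $v$ with
$\la1\oplus v\ra=\la1+T_0v\ra$. If $1,x,y$ are independent, then
\begin{equation}\label{E:Tzero}
T_0(x\oplus y)=T_0x+T_0y.
\end{equation}
Indeed, $1\oplus x\oplus y$ lies in
$\la1+T_0x,y\ra\cap\la1+T_0y,x\ra=\la1+T_0x+T_0y\ra$. It also spans
$\la1+T_0(x\oplus y)\ra$, and $T_0(x\oplus y)\in\la x,y\ra$.

For arbitrary $x\in D$ define
\[
Tx=T_0(x\oplus v)-T_0v,\qquad\text{where } v\in D\setminus\la1,x\ra .
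\]
If $v''\in D\setminus\la1,x,v\ra$, then \eqref{E:Tzero} gives
\[
T_0(x\oplus v)+T_0v''=T_0(x\oplus v\oplus v'')=T_0v+T_0(x\oplus v''),
\]
so $v$ and $v''$ yield the same value. Any two choices $v,v'$ can be
compared with a common $v''$, because $D$ is not the union of two
proper subgroups. Hence $T$ is well defined. Taking
$v\notin\la1,x,y\ra$, and using $y\oplus v$ to compute $Tx$, we obtain
$T(x\oplus y)=Tx+Ty$.

By \eqref{E:Tzero}, $T=T_0$ outside $Z$. Let $0\ne x\in Z$. Then
$Tx\in\la x,v\ra$ for all $v\notin Z$, so $Tx\in\la x\ra$. Moreover,
$Tx+T_0v$ spans $\la x\oplus v\ra$. This shows that $Tx\ne0$, and for
$x=1$ it shows that $T1=1$. Thus $Tx=\chi(x)x$ with $\chi(x)\ne0$,
where we put $\chi(0)=1$.

\smallskip
\emph{Step 4. $T$ is multiplicative.}

Fix $a\in\Omega$ and put $T_1x=T(a\circ x)$, $T_2x=a\circ Tx$. Both
maps turn $\oplus$ into $+$, and both values are multiples of
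$a\circ x$ by nonzero elements of $C$. So $T_1x=\gamma(x)T_2x$ with
$\gamma(x)\in C$. If $T_2x$ and $T_2y$ are independent, additivity
gives $\gamma(x)=\gamma(x\oplus y)=\gamma(y)$. The values of $T_2$ span
$Q$, so $\gamma$ can be taken constant. Putting $x=1$ we get
$Ta=\gamma a$, and therefore $T(a\circ x)=Ta\circ Tx$. Both sides of
this equation are additive in $a$ with respect to $\oplus$, and
$\Omega$ generates $(D,\oplus)$ by \eqref{E:bridge}. Hence it holds for
all $a\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:prime}]
Apply Lemma~\ref{L:prime} with $P=0$. The map $T$ is injective, its
range $A^\chi$ is a Jordan subring of $AC$, and $\psi=\phi T^{-1}$ is a
Jordan ring isomorphism of $A^\chi$ onto $B$. This proves the first
part.

Let $A$ be primitive, so that $C=\C$. Then $A^\chi$ meets every complex
line of $A$ in a nonzero element. The set $K=T(\C)$ is a subfield of
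$\C$. From $T(\lambda a)=T(\lambda)Ta$ we see that
\[
A^\chi\cap\C x=Kx\qquad(x\in A^\chi).
\]
Since $A$ is not commutative, there are $x,v,w\in A^\chi$ with
\[
s=x\circ(v\circ w)-v\circ(x\circ w)\ne0.
\]
Given $\lambda\in\C$, choose $\gamma\ne0$ with
$\gamma(x+\lambda)\in A^\chi$. Substituting this element for $x$ shows
that $\gamma s\in A^\chi$, and so $\gamma\in K$. Then
$x+\lambda\in A^\chi$, whence $\lambda\in K$. Thus $K=\C$ and
$A^\chi=A$.

A Jordan homomorphism onto a prime ring of characteristic $0$ is a
homomorphism or an antihomomorphism \cite{Herstein}. We apply this to
$\psi^{-1}$. In particular, $B$ is semisimple, and after replacing it
by its opposite algebra if necessary, $\psi$ is a ring isomorphism. By
Kaplansky's theorem \cite{Kaplansky}, $A$ is a direct sum of three
ideals such that the first is finite dimensional, $\psi$ is linear on
the second, and $\psi$ is conjugate-linear on the third. As $A$ is
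prime, only one of them is nonzero. So in infinite dimensions $\psi$ is
linear or conjugate-linear. It is then a homeomorphism, because a
semisimple Banach algebra has a unique complete algebra norm topology
\cite{BEJohnson}.
\end{proof}

Two more lemmas are needed for Theorem~\ref{T:semi}. The first will
show that the central factors are locally constant.

\begin{lemma}\label{L:orbit}
Let $E$ be a unital Banach algebra without characters. Let $\Gamma$ be
a group of bounded invertible operators on $E$ which contains $L_a$
whenever $\|a-1\|<1$, and let $\Gamma'$ be its commutator subgroup. If
$x\in E$ is full, then the orbit $\Gamma'x$ is a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Let $H$ be $\Gamma$ or $\Gamma'$. Consider the holomorphic maps $G$
from a neighbourhood of $0$ in $E$ to the space $B(E)$ of bounded
operators, which take values in $H$ and satisfy $G(0)=\id$. Their
derivatives at $0$ are bounded linear maps $w\mapsto\Theta(w)$ from $E$
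to $B(E)$. Let $\T(H)$ be the norm closure of the set of these
derivatives. We may multiply such maps $G$ and make linear changes of
the variable. Hence $\T(H)$ is a linear space which is stable under
composition with bounded linear maps of $E$. Clearly
$\T(\Gamma')\subset\T(\Gamma)$.

Write $M_{a,b}y=ayb$. For $\|a-1\|<1$, the maps $L_a^{-1}L_{a+w}$ and
$L_{a+w}L_a^{-1}$ show that $w\mapsto L_a^{-1}L_w$ and
$w\mapsto L_wL_a^{-1}$ belong to $\T(\Gamma)$. Put $a=1+tr$ and
differentiate at $t=0$. We find that $w\mapsto L_rL_w$ and
$w\mapsto L_wL_r$ belong to $\T(\Gamma)$ as well. Hence so does
\[
\Theta_r(w)=2(L_rL_w+L_wL_r-L_{r\circ w})=M_{r,w}+M_{w,r}
\qquad(r\in E).
\]

If $G$ takes values in $\Gamma$ and $g\in\Gamma$, then
$gG(w)g^{-1}G(w)^{-1}$ takes values in $\Gamma'$. Therefore
$g\Theta g^{-1}-\Theta\in\T(\Gamma')$ for $\Theta\in\T(\Gamma)$. Taking
$g=L_{1+ta}$ and differentiating at $t=0$, we see that commutation with
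$L_a$ maps $\T(\Gamma)$ into $\T(\Gamma')$. The same then holds for
every operator in the Lie algebra generated by the $L_a$. For a
commutator $q=[a,b]$ this Lie algebra contains
\[
M_{q,1}=L_q+2[L_a,L_b],\qquad M_{1,q}=L_q-2[L_a,L_b].
\]
Let $q,s$ be commutators and put $r=[q,s]$. Then
\begin{align*}
[M_{1,s},\Theta_r(w)]&=M_{r,[w,s]}+M_{w,[r,s]},\\
[M_{q,1},[M_{1,s},\Theta_s(w)]]&=M_{r,[w,s]}.
\end{align*}
Subtracting, we conclude that
\begin{equation}\label{E:family}
w\mapsto M_{w,[[q,s],s]}\quad\text{belongs to }\T(\Gamma').
\end{equation}

We claim that the elements $x[[q,s],s]$, where $q,s$ are commutators,
generate $E$ as a left ideal. Otherwise they all annihilate a nonzero
vector $\xi$ in a simple left $E$-module $X$. Since $E$ has no
characters, $\dim X\ge2$. Let $\eta\in X\setminus\C\xi$. By the
Jacobson density theorem, every linear map of the plane with basis
$\eta,\xi$ is the restriction of an element of $E$. So we can choose
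commutators $q$ and $s$ which act on this plane as
$e_{12}=[e_{11},e_{12}]$ and $e_{11}-e_{22}=[e_{12},e_{21}]$. Then
$[[q,s],s]\xi=4\eta$, and hence $x\eta=0$. It follows that $xX=0$,
which is impossible for a full element.

Thus $1=\sum_{j=1}^nc_jxd_j$, with each $d_j$ of the form $[[q,s],s]$.
By \eqref{E:family}, the map $\Theta(w)=\sum_jM_{wc_j,d_j}$ belongs to
$\T(\Gamma')$, and $\Theta(w)x=w$ for all $w$. Choose $G$ with values
in $\Gamma'$ whose derivative at $0$ is close to $\Theta$. Then
$w\mapsto G(w)x$ has an invertible derivative at $0$, and the inverse
function theorem completes the proof.
\end{proof}

The next lemma adapts the familiar argument by which a reduced ring is
represented as a subdirect product of domains \cite{AR}. As before,
$A_0$ is the largest reduced ideal of $A$.

\begin{lemma}\label{L:domain}
For every nonzero $r\in A_0$ there is an ideal $P$ of $A$ such that
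$r\notin P$, the ring $A/P$ is a domain, and $P$ is a directed union of
annihilators of ideals.
\end{lemma}

\begin{proof}
Let $x\in A$, $s\in A_0$ and $xs=0$. Then $sx$ is an element of $A_0$
of square zero, so $sx=0$. The same reasoning then applies to every
$xas$. Hence
\begin{equation}\label{E:insert}
xs=0\iff xAs=0\iff x\in\Ann(AsA)\qquad(s\in A_0).
\end{equation}
In particular, a zero product of elements of $A_0$ stays zero when
factors are inserted. So any product in $A_0$ which contains all of its
factors, in whatever order, is nilpotent and therefore zero.

Let $\Sigma$ be maximal among the multiplicatively closed subsets of
$A_0\setminus\{0\}$ containing $r$, and put
\[
P=\{x\in A: xs=0\text{ for some } s\in\Sigma\}.
\]
By \eqref{E:insert}, $P$ is the directed union of the ideals
$\Ann(AsA)$, $s\in\Sigma$, and clearly $r\notin P$. If $x\notin P$,
then $xr\in\Sigma$. For otherwise the semigroup generated by $\Sigma$
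and $xr$ would contain $0$, and this would give $xrs=0$ for some
$s\in\Sigma$. Finally, suppose that $x,y\notin P$ and $xys=0$ with
$s\in\Sigma$. By \eqref{E:insert} we get $(xr)(yr)s=0$. This is absurd,
since all three factors lie in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semi}]
Let $I$ be an ideal of $A$. By \eqref{E:ann}, two elements $x,y$ are
congruent modulo $\Ann I$ exactly when $x\circ w=y\circ w$ for all
$w\in I$. This relation is compatible with $\oplus$. Hence $\oplus$
descends to $A/P$ whenever $P$ is a directed union of annihilators of
ideals.

Let $P_0=A_0=\Ann N$, and let $P_i$ $(i\ne0)$ be the ideals given by
Lemma~\ref{L:domain} for the nonzero elements of $A_0$. The
intersection of all the $P_i$, including $P_0$, is zero. Denote the
quotient maps by $\pi_i$. For $i\ne0$ the domain $A/P_i$ is not
commutative, since otherwise a maximal ideal containing $P_i$ would be
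the kernel of a character. So Lemma~\ref{L:prime} provides a central
factor, which we regard as a function $\chi_i$ on $A$. Put
$T_ix=\chi_i(x)\pi_i(x)$ for $i\ne0$, and $T_0=\pi_0$. By
Lemma~\ref{L:prime} and Theorem~\ref{T:ring}, every $T_i$ preserves
$\circ$, turns $\oplus$ into $+$, and vanishes exactly on $P_i$. The
set
\[
V=\{x\in A: T_ix=\pi_i(x)\text{ for all } i\}
\]
contains $1$ and is closed under $\circ$.

Let $\Gamma$ be the group generated by the operators $L_a$ with
$\|a-1\|<1$ or $\|\phi(a)-1\|<1$. We check that $\Gamma$ maps each
$P_i$ onto itself. An annihilator $W=\Ann I$ is a closed ideal of $A$.
Its image
\[
\phi(W)=\{y\in B: y\circ\phi(I)=0\}
\]
is a closed subspace of $B$ invariant under all $L_b$. The Neumann
series, taken in $A$ or in $B$, shows that $W$ is also invariant under
the inverse of each generator. The assertion on $P_i$ follows.

Let $i\ne0$. For a generator $L_a$ and $x\notin P_i$ we have
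$\chi_i(L_ax)=\chi_i(a)\chi_i(x)$. So for $g\in\Gamma$ the ratio
$\chi_i(gx)/\chi_i(x)$ does not depend on $x\notin P_i$, and it defines
a homomorphism of $\Gamma$ into an abelian group. This homomorphism is
trivial on $\Gamma'$. Therefore $V$ is invariant under $\Gamma'$. By
Lemma~\ref{L:orbit}, every full element has a neighbourhood which is
either contained in $V$ or disjoint from $V$. Hence $V$ contains the
component $U$ of $1$ in the set of full elements. Note that $U$ is open
and contains the nonzero scalars.

Let $x_1,\dots,x_n\in V$, let $k_1,\dots,k_n$ be integers, and put
$y=\phi^{-1}(\sum k_j\phi(x_j))$. Then $T_iy=\pi_i(\sum k_jx_j)$ for
every $i$. It follows that
\[
\sum k_jx_j=0\iff\sum k_j\phi(x_j)=0.
\]
Since $V$ contains a nonempty open set, it generates $(A,+)$. So
$\phi|_V$ extends to an injective additive map $\psi:A\to B$. As $V$ is
closed under $\circ$, this map preserves $\circ$ on $V\times V$, and
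hence everywhere.

It remains to show that $\psi$ is surjective. Suppose that $\omega$ is
a character of $B$. The function $f=\omega\phi$ satisfies $f(1)=1$ and
$f(a\circ x)=f(a)f(x)$, and $f(a)\ne0$ when $L_a$ is bijective. As
above, $f$ is invariant under $\Gamma'$, so $f=1$ on $U$. But
$f(-1)=\omega(\psi(-1))=-1$. Thus $B$ has no characters, and
Lemma~\ref{L:orbit} applies to $B$ and the group $\phi\Gamma\phi^{-1}$.
It shows that $\phi(\Gamma'1)$ is a neighbourhood of $1$ in $B$. This
set lies in $\phi(V)\subset\psi(A)$, so $\psi(A)=B$. Uniqueness is
clear, because $U$ generates $(A,+)$.

Finally, a simple unital Banach algebra $A\ne\C$ is semiprime and has
no characters. Its set of full elements is $A\setminus\{0\}$, which is
connected. Therefore $\phi=\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
V.~A. Andrunakievich and Yu.~M. Ryabukhin, \emph{Rings without
nilpotent elements, and completely prime ideals}, Dokl. Akad. Nauk SSSR
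\textbf{180} (1968), 9--11.

\bibitem{BMM}
K.~I. Beidar, W.~S. Martindale III and A.~V. Mikhalev, \emph{Rings with
Generalized Identities}, Marcel Dekker, 1996.

\bibitem{Dixmier}
J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{EH}
B.~Eckmann and P.~J. Hilton, \emph{Group-like structures in general
categories I}, Math. Ann. \textbf{145} (1962), 227--255.

\bibitem{GKT1}
I.~Gogi\'c, M.~Kazalicki and M.~Toma\v sevi\'c, \emph{The Jordan
multiplication semigroup of matrix algebras is the full endomorphism
semigroup}, arXiv:2604.17664.

\bibitem{GKT2}
I.~Gogi\'c, M.~Kazalicki and M.~Toma\v sevi\'c, \emph{Jordan rigidity
of full matrix algebras}, arXiv:2606.16666.

\bibitem{Hakeda}
J.~Hakeda, \emph{Additivity of Jordan $*$-maps on $AW^*$-algebras},
Proc. Amer. Math. Soc. \textbf{96} (1986), 413--420.

\bibitem{HakSai}
J.~Hakeda and K.~Sait\^o, \emph{Additivity of Jordan $*$-maps between
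operator algebras}, J. Math. Soc. Japan \textbf{38} (1986), 403--408.

\bibitem{Herstein}
I.~N. Herstein, \emph{Jordan homomorphisms}, Trans. Amer. Math. Soc.
\textbf{81} (1956), 331--341.

\bibitem{HersteinBook}
I.~N. Herstein, \emph{Topics in Ring Theory}, University of Chicago
Press, 1969.

\bibitem{Ji}
P.~Ji, \emph{Additivity of Jordan maps on Jordan algebras}, Linear
Algebra Appl. \textbf{431} (2009), 179--188.

\bibitem{BEJohnson}
B.~E. Johnson, \emph{The uniqueness of the (complete) norm topology},
Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

\bibitem{REJohnson}
R.~E. Johnson, \emph{Rings with unique addition}, Proc. Amer. Math.
Soc. \textbf{9} (1958), 57--61.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Ring isomorphisms of Banach algebras}, Canad. J.
Math. \textbf{6} (1954), 374--381.

\bibitem{Lu1}
F.~Lu, \emph{Additivity of Jordan maps on standard operator algebras},
Linear Algebra Appl. \textbf{357} (2002), 123--131.

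\bibitem{Lu2}
F.~Lu, \emph{Jordan maps on associative algebras}, Comm. Algebra
\textbf{31} (2003), 2273--2286.

\bibitem{Martindale}
W.~S. Martindale III, \emph{When are multiplicative mappings
additive?}, Proc. Amer. Math. Soc. \textbf{21} (1969), 695--698.

\bibitem{Martindale2}
W.~S. Martindale III, \emph{Prime rings satisfying a generalized
polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

\bibitem{McGregor}
C.~M. McGregor, \emph{A representation for $l^1(S)$}, Bull. London
Math. Soc. \textbf{8} (1976), 156--160.

\bibitem{Molnar}
L.~Moln\'ar, \emph{Jordan maps on standard operator algebras},
arXiv:math/0108057.

\bibitem{Rickart}
C.~E. Rickart, \emph{One-to-one mappings of rings and lattices}, Bull.
Amer. Math. Soc. \textbf{54} (1948), 758--764.

\end{thebibliography}

\end{document}
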